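\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}^1_{\mathbb{Q}_p}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\pbad}{\mathbf{PBad}}
\newcommand{\lmad}{\mathbf{LMad}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{ntheorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{corollary}{Corollary}
\newtheorem{fact}{Fact}

\begin{document}

\title{A counting proof of Badziahin's theorem on potential
counterexamples to the $p$-adic Littlewood conjecture}
\author{Claude}
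\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badziahin's restrictions on the limit words of a counterexample to the
$p$-adic Littlewood conjecture rest on a quantitative theorem about the
orbit of a matrix on the $p$-adic projective line. We prove this
theorem, with its original constants, by computing one determinant and
counting residue classes. We also give a short proof of its principal
consequence: the complexity of every such limit word $w$ satisfies
$P(w,n)-n\to\infty$.
\end{abstract}

\section{Introduction}

Throughout the paper $p$ is a fixed prime and $\|t\|$ is the distance
from $t$ to $\ZZ$. The $p$-adic Littlewood conjecture is due to
de~Mathan and Teuli\'e~\cite{MT}.

\begin{conjecture}[PLC]
For all real $x$ one has $\liminf_{q\to\infty} q\,|q|_p\,\|qx\|=0$.
\end{conjecture}

They verified it for quadratic irrationals, and Einsiedler and
Kleinbock~\cite{EK} proved that the exceptions form a set of Hausdorff
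dimension zero. Other results concern the word
$w_{CF}(x)=a_1a_2\ldots$ of partial quotients of $x$. The following one
belongs to Bugeaud, Drmota and de~Mathan~\cite{BDM}.

\begin{ntheorem}[BDM]
If $x$ is badly approximable and $w_{CF}(x)$ contains all powers of
some non-empty finite word, then PLC holds for $x$.
\end{ntheorem}

Write $P(w,n)$ for the number of factors of length $n$ of a word $w$.
Badziahin, Bugeaud, Einsiedler and Kleinbock~\cite{BBEK} showed that for
a counterexample $x$ the function $P(w_{CF}(x),n)$ is subexponential and
$P(w_{CF}(x),n)-n\to\infty$. Badziahin~\cite{Bad} extended the latter
property to all \emph{limit words} of $x$, that is, to all limit points
of the sequence of shifts of $w_{CF}(x)$. This extension depends on the
main theorem of his paper, \cite[Theorem~5]{Bad}, which is
Theorem~\ref{th_main} below.

The only earlier proof of that theorem known to us is the one
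in~\cite{Bad}, which adapts the method of~\cite{BDM}. It selects a linear
form by Dirichlet's principle and bounds a coefficient of the resulting
recurrence sequence from both sides. It then expresses a zero of the
sequence as a quotient of $p$-adic logarithms and uses a Galois argument
to place this quotient in $\QQ_p$.

We need none of these steps. From~\cite{Bad} we keep the orbit $(\vy_n)$
and its expansion in an eigenbasis, but we compare the points of the
orbit with each other. One determinant gives
$$
d(\vy_i,\vy_j)=\rho\,|i-j|_p
$$
with an explicit $\rho$. Points spaced in this way occupy all the residue
classes of a ball, and one of these classes contains a small integer.
The count is the familiar one which shows that an isometry of $\ZZ_p$ is
onto. The qualitative fact that such orbits are dense in unions of balls
is also known, see Fan, Fan, Liao and Wang~\cite{FFLW}. Our point is that
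the count alone yields the whole of Badziahin's estimate.

Section~\ref{sec_lim} fixes the notation and states the result on
complexity. The main theorem is stated in Section~\ref{sec_core} and
proved in Section~\ref{sec_proof}. In Section~\ref{sec_low} we deduce the
result on complexity from it, without the companion theorem on unipotent
matrices \cite[Theorem~6]{Bad} that the original deduction requires. We
do not revisit the other applications in~\cite{Bad}. No result
of~\cite{Bad} is assumed in the proofs, and Theorem~BDM is used only in
the Corollary, to exclude eventually periodic limit words.

\section{Limit words. The sets $\lmad_\epsilon$}\label{sec_lim}

Let $\AA_N=\{1,\ldots,N\}$, let $\TT$ be the left shift, and let $w_n$ be
the prefix of length $n$ of a word $w$. To letters and finite words we
attach the matrices
$$
A_a=\begin{pmatrix}0&1\\1&a\end{pmatrix},\qquad
A_{a_1\ldots a_n}=A_{a_1}\cdots A_{a_n}.
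$$
For $w=a_1a_2\ldots$ and $\vx_p\in\PP$ put
$\TT(w,\vx_p)=(\TT w,A_{a_1}\vx_p)$. Since each $A_a$ is symmetric,
$$
\TT^n(w,\vx_p)=(\TT^nw,\vx_{p,n}),\qquad\text{where }\;
\vx_{p,n}=A_{w_n}^T\vx_p .
$$

We always represent a projective point by a \emph{normalised} vector
$\vy=(y_1,y_2)$, meaning that $\max\{|y_1|_p,|y_2|_p\}=1$. The set
$\pbad_\epsilon$ consists of those $\vy\in\PP$ for which
\begin{equation}\label{eq_pbad}
\max\{a^2,b^2\}\cdot|ay_1+by_2|_p\ge\epsilon\qquad
\text{for all }(a,b)\in\ZZ^2\setminus\{0\}.
\end{equation}
A pair $(w,\vx_p)$ belongs to $\lmad_\epsilon$ if
$\vx_{p,n}\in\pbad_\epsilon$ for all $n\ge0$ and the letters of $w$ do not
exceed $[\epsilon^{-1}]+1$. These sets are mapped into themselves by
$\TT$, they grow as $\epsilon$ decreases, and they are empty for
$\epsilon>1$ (take $(a,b)=(1,0)$). Their union over $\epsilon>0$ is
denoted by $\lmad$. It is related to PLC as follows,
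cf.~\cite[Proposition~2]{Bad}.

\begin{proposition}\label{prop_link}
Let $x$ be a counterexample to PLC. Then $x$ is badly approximable, and
for each limit word $w$ of $x$ there is $\vx_p\in\PP$ with
$(w,\vx_p)\in\lmad$.
\end{proposition}

The next statement is \cite[Theorem~2]{Bad}. We prove it in
Section~\ref{sec_low}.

\begin{theorem}\label{th_low}
Suppose that $w\in\AA_N^\NN$ is not eventually periodic and that
$P(w,n)-n$ is bounded above. Then no pair $(w,\vx_p)$ lies in $\lmad$.
\end{theorem}

\begin{corollary}
Every limit word $w$ of a counterexample to PLC satisfies
$P(w,n)-n\to\infty$.
\end{corollary}

\noindent{\bf Remark.} In~\cite{Bad} the word $w$ is called non-periodic.
This has to mean ``not eventually periodic'': $\lmad$ contains pairs with
periodic $w$ \cite[Theorem~1]{Bad}, and along with $(w,\vx_p)$ it contains
$(aw,A_a^{-1}\vx_p)$ for every letter $a$.

\begin{proof}[Proof of Proposition~\ref{prop_link}]
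We recall the argument of~\cite{Bad}. The number $x$ is irrational, so
$c=\inf_{q\ge1}q\,|q|_p\|qx\|$ is positive. The denominators $q_n$ of its
convergents satisfy $c\le q_n\|q_nx\|<1/a_{n+1}$. Hence all $a_n$ are less
than $1/c$.

Fix $(a,b)\in\ZZ^2\setminus\{0\}$ and put $H=\max\{|a|,|b|\}$,
$q=|aq_{n-1}+bq_n|$. For large $n$ we have $q\ne0$, because $q_{n-1}$ and
$q_n$ are coprime and $q_n\to\infty$. Also $q\le2Hq_n$ and
$\|qx\|\le2H/q_n$, so $H^2|q|_p\ge c/4$. Thus all limit points of the
sequence $(q_{n-1},q_n)$ in $\PP$ lie in $\pbad_{c/4}$. By compactness the
sequence
$$
\TT^n\big(w_{CF}(x),(0,1)\big)=\big(\TT^nw_{CF}(x),(q_{n-1},q_n)\big)
$$
has a limit point $(w,\vx_p)$ with the given $w$. Its images under the
continuous map $\TT$ are limit points too, so $(w,\vx_p)\in\lmad_{c/4}$.
\end{proof}

\section{Core result}\label{sec_core}

For normalised vectors $\vy,\vz$ over $\overline{\QQ}_p$ put
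$d(\vy,\vz)=|\det(\vy,\vz)|_p$. This is the usual ultrametric on the
projective line. The group $\Sl_2^\pm(\ZZ_p)$ of matrices over $\ZZ_p$ with
determinant $\pm1$ preserves both the normalisation and $d$.

By a ball we mean a closed ball in $\PP$. Up to interchanging the
coordinates, a ball of radius $p^{-t}<1$ has the form
$\{(\xi,1):\xi\in a+p^t\ZZ_p\}$ with an integer $0\le a<p^t$. This makes
the following evident.

\begin{fact}\label{fact_ball}
Let $\eta\le r<1$ be integer powers of $p$. A ball of radius $r$ is the
disjoint union of $r/\eta$ balls of radius $\eta$. It contains a point
$(a,1)$ or $(1,a)$ with an integer $0\le a<1/r$.
\end{fact}

For $\vx=(w,\vx_p)$ let $B_k(\vx)$ be the union of the balls of radius
$p^{-k}$ centred at the points $\vx_{p,n}$, $n\ge0$. (If $n$ starts from
$1$, both here and in the definition of $\lmad_\epsilon$, then nothing
changes in Section~\ref{sec_proof}.)

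Given $A\in\Sl_2^\pm(\ZZ_p)$, let $\kappa=\kappa(A)$ be any positive integer
such that $|\lambda^\kappa-1|_p\le p^{-1}$ for both eigenvalues $\lambda$
of $A$. The order of $A$ modulo $p$ is one possible choice, and the number
$\kappa(A)$ of~\cite{Bad} is another. Recall that on the multiplicative
group $|z-1|_p<p^{-1/(p-1)}$ the $p$-adic logarithm is a homomorphism with
$|\log z|_p=|z-1|_p$, see \cite[Chapter~IV]{Kob}. This group contains
$\lambda^{4\kappa}$; for $p=2$ note that
$|\lambda^{2\kappa}-1|_2=|\lambda^\kappa-1|_2|\lambda^\kappa+1|_2\le1/4$.
Therefore $|\log\lambda^{4\kappa}|_p\le p^{-1}$ and
\begin{equation}\label{eq_lte}
|\lambda^{4\kappa n}-1|_p=|n|_p\cdot|\log\lambda^{4\kappa}|_p
\qquad(n\in\ZZ).
\end{equation}

Let $\widetilde{\Sl}_2(\ZZ_p)$ be the set of $A\in\Sl_2^\pm(\ZZ_p)$ with
$\log\lambda^\kappa\ne0$ for both eigenvalues. By~\eqref{eq_lte} this says
that the eigenvalues are not roots of unity. As their product is $\pm1$,
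they are then distinct. We can now state the main theorem.

\begin{theorem}[{\cite[Theorem~5]{Bad}}]\label{th_main}
Let $A\in\widetilde{\Sl}_2(\ZZ_p)$, and let $\vw_1,\vw_2$ be normalised
eigenvectors of $A^T$ for its two eigenvalues $\lambda_1,\lambda_2$. For
$\vx=(w,\vx_p)\in\AA_N^\NN\times\PP$ put
$$
\epsilon_1=d(\vx_p,\vw_1),\quad \epsilon_2=d(\vx_p,\vw_2),\quad
\epsilon_3=|\log\lambda_1^{4\kappa}|_p,\quad
\delta=\min\{\epsilon_1,\epsilon_2,p^{-1}\}.
$$
Suppose that $\delta\ne0$ and that $m,k\in\NN$ are such that
\begin{equation}\label{eq_k}
p^k\ge\frac{\sqrt{d(\vw_1,\vw_2)\,m}}
{\epsilon_3\,\delta\,\sqrt{2\epsilon_1\epsilon_2\,p\,\kappa}}
\end{equation}
and
\begin{equation}\label{eq_orbit}
\{\vx_p,A^T\vx_p,\ldots,(A^T)^m\vx_p\}\subset B_k(\vx).
\end{equation}
Then $\vx\notin\lmad_\epsilon$, where
\begin{equation}\label{eq_eps}
\epsilon=\sqrt{\frac{2\epsilon_1\epsilon_2\,p\,\kappa}
{\epsilon_3^2\,\delta^2\,d(\vw_1,\vw_2)\,m}}\,.
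\end{equation}
\end{theorem}

\section{Proof of Theorem~\ref{th_main}}\label{sec_proof}

Put
$$
\vy_n=(A^T)^{2\kappa n}\vx_p,\qquad D=d(\vw_1,\vw_2),\qquad
\rho=\frac{\epsilon_1\epsilon_2\epsilon_3}{D},\qquad
r=\min\{\rho,p^{-1}\}.
$$

\noindent{\bf The determinant.} Write $\vx_p=\alpha\vw_1+\beta\vw_2$, so
that $\epsilon_1=|\beta|_pD$ and $\epsilon_2=|\alpha|_pD$. In terms of the
unit $\theta=\lambda_1^{2\kappa}=\lambda_2^{-2\kappa}$ we have
$\vy_n=\alpha\theta^n\vw_1+\beta\theta^{-n}\vw_2$, and hence
$$
\det(\vy_i,\vy_j)=\alpha\beta\,(\theta^{i-j}-\theta^{j-i})\det(\vw_1,\vw_2).
$$
Taking absolute values and using~\eqref{eq_lte} we get
\begin{equation}\label{eq_iso}
d(\vy_i,\vy_j)=\rho\,|i-j|_p .
\end{equation}
In particular $\rho=d(\vy_0,\vy_1)$ is one of the numbers
$1,p^{-1},p^{-2},\ldots$, and $\rho/r$ equals $1$ or $p$.

\medskip
\noindent{\bf The count.} By Fact~\ref{fact_ball} the ball $Q$ of radius
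$r$ about $\vy_0$ contains a point $\vz=(a,1)$ or $(1,a)$ with an integer
$0\le a<1/r$. Let $s\ge0$ be the largest integer with
$2\kappa(p^s-1)\le m$, and put $\eta=\rho p^{-s}$. By maximality,
$\eta<2p\kappa\rho/m$. We claim that
$$
d(\vz,\vy_n)\le\eta\qquad\text{for some }\;0\le n<p^s .
$$
If $s=0$, take $n=0$. Otherwise $\eta\le r$, and the range $0\le n<p^s$
contains exactly $r/\eta$ multiples of $\rho/r$. By~\eqref{eq_iso} the
corresponding points $\vy_n$ lie in $Q$ and their mutual distances exceed
$\eta$. So each of the $r/\eta$ balls of radius $\eta$ in $Q$ contains one
of them. This applies to the ball about $\vz$, and the claim follows.

\medskip
\noindent{\bf The constants.} Since $2\kappa n\le m$,
condition~\eqref{eq_orbit} provides $l$ with
$d(\vy_n,\vx_{p,l})\le p^{-k}$. Therefore
\begin{equation}\label{eq_sharp}
\max\{a^2,1\}\cdot d(\vz,\vx_{p,l})\;<\;\epsilon^*:=
\frac1{r^2}\max\Big\{\frac{2p\kappa\rho}{m},\;p^{-k}\Big\}.
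\end{equation}
The left hand side is the expression in~\eqref{eq_pbad} for the point
$\vx_{p,l}$ and the integer pair $(1,-a)$ or $(a,-1)$. Thus
$\vx\notin\lmad_{\epsilon^*}$.

It remains to check that $\epsilon^*\le\epsilon$. We may assume
$\epsilon\le1$, as otherwise $\lmad_\epsilon$ is empty. The ultrametric
inequality $D\le\max\{\epsilon_1,\epsilon_2\}$ gives
$r\ge\epsilon_3\delta$. Hence, by~\eqref{eq_eps} and~\eqref{eq_k},
$$
\frac{2p\kappa\rho}{r^2m}\le\frac{2p\kappa\rho}{(\epsilon_3\delta)^2m}
=\epsilon_3\epsilon^2\le\epsilon,\qquad\quad
\frac{p^{-k}}{r^2}\le\frac{p^{-k}}{(\epsilon_3\delta)^2}\le\epsilon .
$$
The theorem is proved.\qed

\medskip
\noindent{\bf Remark.} The conclusion $\vx\notin\lmad_{\epsilon^*}$ did not
use~\eqref{eq_k}, and it is stronger than the theorem. For fixed $A$ and
$\vx_p$ it reaches a bound of order $p^{-k}$ with $m$ of order $p^k$,
whereas~\eqref{eq_eps} needs $m$ of order $p^{2k}$.

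\section{Low complexity words. Proof of Theorem~\ref{th_low}}\label{sec_low}

We say that a finite word \emph{occurs at} $i\ge0$ if it is a prefix of
$\TT^iw$. A factor $v$ of $w$ is \emph{special} if $va$ is a factor for at
least two letters $a$. Suppose that $w\in\AA_N^\NN$ is not eventually
periodic. Then for $i\ne j$ the longest common prefix of $\TT^iw$ and
$\TT^jw$ is finite and special. By the pigeonhole principle it can be
arbitrarily long, and suffixes of special factors are special. So special
factors of all lengths exist, and
\begin{equation}\label{eq_mh}
P(w,l+1)\ge P(w,l)+1\qquad(l\in\NN).
\end{equation}
The next lemma is classical, cf.~\cite{Cas}; we include its proof.

\begin{lemma}\label{lem_words}
Let $w$ be as in Theorem~\ref{th_low}. After $w$ is replaced by a suitable
shift, every factor of $w$ occurs infinitely often, and there are
$n_0\in\NN$ and letters $a\ne b$ with the following properties.
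\begin{itemize}
\item[(i)] For $l\ge n_0$ there is exactly one special factor $s_l$ of
length $l$. It is a suffix of $s_{l+1}$, and the letters which follow it
are precisely $a$ and $b$.
\item[(ii)] Each factor of $w$ is contained in $s_l$ for all large $l$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq_mh} the bounded sequence $P(w,l)-l$ is eventually equal to a
constant $c(w)\ge0$, and the same holds for every shift of $w$. Pass to a
shift with the least constant. If some prefix of $w$ did not occur in
$\TT w$, neither would the longer prefixes, and $c(\TT w)$ would equal
$c(w)-1$. So every prefix occurs again, and no factor has a last
occurrence.

Choose $n_0$ such that $P(w,l+1)-P(w,l)=1$ for $l\ge n_0$. For these $l$
there is a single special factor $s_l$, and exactly two letters follow it.
The suffix of length $l$ of $s_{l+1}$ is followed by both letters which
follow $s_{l+1}$. This gives~(i). For~(ii) it suffices to treat a factor
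$v$ of length at least $n_0$. If $v$ occurs at $i\ne j$, then the longest
common prefix of $\TT^iw$ and $\TT^jw$ contains $v$. This prefix is some
$s_l$, so it is a suffix of $s_{l+1},s_{l+2},\ldots$
\end{proof}

We now verify~\eqref{eq_orbit}. The sets $F_i$ below replace the sets of
matrices $U_k(\TT^iw)$ of~\cite{Bad}, where a similar comparison of
cardinalities is made. The descending induction is a version of the
folding of Rauzy graphs in the theory of return words, see~\cite{Tree}
and~\cite{GGLS}.

\begin{proposition}\label{prop_loop}
Let $w$ and $n_0$ satisfy the conclusion of Lemma~\ref{lem_words}, and let
$\vx=(w,\vx_p)$. If $w_{n_0}$ occurs at $n$, then
$(A_{w_n}^T)^m\vx_p\in B_k(\vx)$ for all $m\ge0$ and $k\ge1$.
\end{proposition}

\begin{proof}
Fix $k$. The matrices $M_t=A_{w_t}^T$ permute the finitely many balls of
radius $p^{-k}$. Let $F$ be the set of those balls $Q$ for which
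$M_tQ\subset B_k(\vx)$ for all $t\ge0$. The ball about $\vx_p$ belongs to
$F$, and every ball of $F$ lies in $B_k(\vx)$. So it is enough to show that
$M_nF=F$.

Put $F_i=M_iF$. If the same word $v$ of length $t$ occurs at $i$ and at
$j$, then $F_{i+t}=A_v^TF_i$ and $F_{j+t}=A_v^TF_j$, whence
\begin{equation}\label{eq_move}
F_i=F_j\quad\Longleftrightarrow\quad F_{i+t}=F_{j+t}.
\end{equation}
As the number of balls is finite, there is $L$ such that the conditions
with $t\le L$ already define $F$. If $w_L$ occurs at $i$, then
$M_tM_i=M_{i+t}$ for $t\le L$. Hence $F_i\subset F$, and $F_i=F$ because
the two sets have the same size.

For $l\ge n_0$ consider the statement
\begin{center}
$(S_l)$\quad $F_i=F_j$ whenever the same word of length $l$ occurs at $i$
and at $j$.
\end{center}
It holds for large $l$. Indeed, for $i\neq j$ the longest common prefix of
$\TT^iw$ and $\TT^jw$ is then a long special factor, so by~(ii) it begins
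with $vw_L$ for some word $v$, of length $t$ say. Thus
$F_{i+t}=F=F_{j+t}$, and~\eqref{eq_move} applies.

Next we deduce $(S_l)$ from $(S_{l+1})$. By~(i) the only new case, up to
symmetry, is that $s_la$ occurs at $i$ and $s_lb$ occurs at $j$. Let
$s_{l+1}a$ occur at $i'$ and $s_{l+1}b$ at $j'$. Then $(S_{l+1})$ gives
$$
F_{i'}=F_{j'},\qquad F_{i'+1}=F_i,\qquad F_{j'+1}=F_j,
$$
and $F_i=F_j$ follows from~\eqref{eq_move}. Hence $(S_{n_0})$ holds. In
particular $M_nF=F_n=F_0=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_low}]
Suppose that $\vx=(w,\vx_p)\in\lmad$. Applying a power of $\TT$, we may
assume that $w$ satisfies the conclusion of Lemma~\ref{lem_words}. Then
$w_{n_0}$ occurs at infinitely many $n\ge1$. Call the corresponding
prefixes $w_n$ \emph{good}.

Let $u$ be good. The matrix $A_u^2$ has positive integer entries and
determinant $1$, so its trace is at least $3$. Hence the eigenvalues of
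$A_u$ are not roots of unity, that is, $A_u\in\widetilde{\Sl}_2(\ZZ_p)$. By
Proposition~\ref{prop_loop}, condition~\eqref{eq_orbit} holds for $A=A_u$
and all $m,k$. The number~\eqref{eq_eps} tends to zero as $m\to\infty$, so
Theorem~\ref{th_main} forces $\delta=0$. In other words $\vx_p$ is an
eigenvector of $A_u^T$.

If $v$ is also good, it follows that the integer matrix
$(A_{uv}-A_{vu})^T$ annihilates $\vx_p$. By~\eqref{eq_pbad} its rows
vanish, so $A_{uv}=A_{vu}$. The entries in the second column of
$A_{c_1\ldots c_l}$ have ratio $[0;c_1,\ldots,c_l]$, and this number
together with $l$ determines the word $c_1\ldots c_l$. Therefore $uv=vu$.
So $v$ is a prefix of $uv$, and hence of $uw$. Since $v$ can be taken
arbitrarily long, $w=uw$. Thus $w$ is periodic, a contradiction.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Proposition~\ref{prop_link} the counterexample $x$ is badly
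approximable and some pair $(w,\vx_p)$ lies in $\lmad$. All factors of $w$
occur in $w_{CF}(x)$, so $w$ is not eventually periodic by Theorem~BDM.
Hence $P(w,n)-n$ is non-decreasing by~\eqref{eq_mh} and unbounded by
Theorem~\ref{th_low}.
\end{proof}

\end{document}
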